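\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{invariant}[theorem]{Invariant}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\bigO{\mathcal{O}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\Init{\textnormal{\textsc{Init}}}
\newcommand\Add{\textnormal{\textsc{Add}}}
\newcommand\Test{\textnormal{\textsc{Test}}}
\newcommand\Export{\textnormal{\textsc{Export}}}
\DeclareMathOperator{\ord}{ord}

\title{Modular Subset Sum in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{Modular Subset Sum} problem we are given a multiset of residues modulo $m$, as a list of $n$ distinct elements with multiplicities, and we ask which residues are sums of its subsets.
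Pot\k{e}pa (ESA'21) solved it in $\bigO(m\log m)$ randomized time and in $\bigO(m\log m\cdot\alpha(m))$ deterministic time.
Le and Le (2026) recently improved both bounds to deterministic $\bigO(m)$ time.

We show that the dependence on $m$ can be made sublinear.
We give a Las Vegas algorithm that, for every modulus $m$, computes the bit vector of all attainable sums in expected time $\bigO(n+m\log\log m/\log m)$ on the word RAM.
This is within a factor of $\bigO(\log\log m)$ of the time needed to read the input and write the output.

The algorithm covers $\Z_m$ with small two-dimensional arithmetic progressions, whose directions come from input elements that are set aside.
When the other elements are processed in random order, new sums appear in clusters inside these progressions, and a whole cluster can be handled with a few word operations.
\end{abstract}

\section{Introduction}

In \emph{Modular Subset Sum}, the input is a multiset $X$ of elements of $\Z_m$ and a target $t$.
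The question is whether $t$ belongs to the set $\Sigma(X)$ of all subset sums of $X$ modulo $m$.
Following \cite{Potepa}, we assume that $X$ is given as a list of $n\le m$ distinct residues with their multiplicities, and we compute the whole set $\Sigma(X)$.

Bellman's dynamic program \cite{Bellman} starts from $S_0=\{0\}$ and computes $S_i=S_{i-1}\cup(S_{i-1}+x_i)$ for the consecutive elements $x_i$.
With the sets stored as bit vectors, one iteration costs $\bigO(m/\log m)$ word operations \cite{Pisinger}, but there may be many iterations.
Koiliaris and Xu \cite{KX} gave an $\widetilde{\bigO}(m^{5/4})$ algorithm.
Axiotis et al.\ \cite{A19} reached randomized time $\bigO(m\log^7 m)$ by charging each iteration to the new sums that it produces.
Under SETH the exponent of $m$ cannot be lowered, by a result of Abboud et al.\ \cite{ABHS}.

Later work reduced the cost per new sum.
Using dynamic strings, Cardinal and Iacono \cite{CI} obtained randomized time $\bigO(m\log m)$, and Axiotis et al.\ \cite{A21} obtained deterministic time $\bigO(m\operatorname{polylog}m)$.
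Pot\k{e}pa \cite{Potepa} introduced shift-trees, which give $\bigO(m\log m)$ randomized time and $\bigO(m\log m\cdot\alpha(m))$ deterministic time, where $\alpha$ is the inverse Ackermann function.
The fastest algorithm so far is due to Le and Le \cite{LL}.
It stores the attainable sums as runs along the cycles of repeated addition, and takes deterministic time $\bigO(m)$.

Linear time is the limit for any method that visits the new sums one at a time.
However, the answer consists of $m$ bits and fits in $\bigO(m/\log m)$ machine words, and for a single target it is just one bit.

\subsection{Our contributions}

We give an algorithm that spends $o(1)$ time per residue.

\begin{theorem}\label{thm:main}
There is a Las Vegas algorithm that, given any modulus $m$ and a multiset $X$ with $n$ distinct elements of $\Z_m$, returns the characteristic bit vector of $\Sigma(X)$ in expected time
\[
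\bigO\left(n+\frac{m\log\log m}{\log m}\right),
\]
using $\bigO(m\log\log m/\log m)$ words of working space.
Within the same bounds, it finds a subset with a given attainable sum $t$.
\end{theorem}

The bound is $o(m)$ whenever the input has length $o(m)$.
To our knowledge no such bound was known, even for prime $m$ and a single target.
The input and the output together occupy $\Theta(n+m/\log m)$ words, so for computing all sums the theorem is optimal up to a factor of $\bigO(\log\log m)$.
Running our algorithm in parallel with that of \cite{LL} also preserves their worst-case guarantee.

\begin{corollary}
Modular Subset Sum has a Las Vegas algorithm with expected time $\bigO(n+m\log\log m/\log m)$ and worst-case time $\bigO(m)$.
\end{corollary}

Randomness is used only to order the elements, but we do not know how to remove it.
Among deterministic algorithms, that of \cite{LL} remains the fastest.
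Our result is asymptotic, and we make no attempt to keep the constants small.

\paragraph*{Sketch of the data structure}
Choose two residues $d_1,d_2$ and cover $\Z_m$ with \emph{tiles} of the form $\{c+ad_1+bd_2:|a|,|b|<s\}$, where $s=\operatorname{polylog}m$.
On each tile, the current set of sums is a small black-and-white picture, which we store by run-length encoding.
A run takes only $\bigO(\log\log m)$ bits, so one table lookup processes $\Theta(\log m/\log\log m)$ runs.
A translate of a tile is assembled from $\bigO(1)$ tiles, so Bellman's iteration can be carried out tile by tile.
We avoid scanning all tiles by searching outwards from those that changed recently.

\paragraph*{Sketch of the algorithm for Modular Subset Sum}
The number of runs is governed by $|(S_i+d)\setminus S_i|$ for $d\in\{d_1,d_2\}$.
We shuffle the elements and take the last two as $d_1$ and $d_2$.
The last element is distributed like the next one, so the expectation of this quantity equals the expected growth of $S_i$.
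Summed over all iterations, it is at most $m$.

The same estimate says that, on average, neighbouring cells of a tile enter the set at nearly the same time.
A tile has about $s^2$ cells but diameter only $\bigO(s)$, so it changes far fewer than $s^2$ times.
This pays for the search, and it is the reason for using two dimensions.
When there are only $\operatorname{polylog}m$ elements, the last two may fail to span a proper tile, and we choose the directions differently.

Several ingredients come from earlier work.
Charging to new sums is due to \cite{A19}.
Encoding the sums by runs along an input element, and letting earlier growth pay for the next iteration, are the main ideas of \cite{LL}.
That paper also uses the theorem of DeVos et al.\ \cite{DGMS} to limit the number of relevant elements.
Our covering is the greedy argument of Ruzsa \cite{Ruzsa}, the lookups are the ``Four Russians'' technique \cite{ADKF}, and the symmetry argument is of the kind used in backwards analysis \cite{Seidel}.
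What we add is the choice of fixed directions from a random order, the two-dimensional tiles, and the bound on how often they change.

\subsection{Preliminaries}

We use a word RAM with $\Theta(\log m)$-bit words, random words, and constant-time bitwise and arithmetic operations, including multiplication and division.
Each multiplicity fits in $\bigO(1)$ words.
Logarithms are binary, and $m$ is assumed to exceed a suitable constant.
Let $w$ be the largest power of two with $w\le\log m$.
Lemma~\ref{lem:stream} fixes a parameter $h=\Theta(w/\log w)$, so our target time is $\bigO(n+m/h)$.

We write $\ord(z)$ for the additive order of $z\in\Z_m$.
For an integer $b\ge1$, an equation $bz=c$ has at most $b$ solutions $z\in\Z_m$.
In particular, at most $R^2$ residues have order at most $R$.

\begin{definition}
For $S\subseteq\Z_m$ and $z\in\Z_m$, let $\lambda_S(z)=|(S+z)\setminus S|$.
\end{definition}

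Since $|S+z|=|S|$, we have $\lambda_S(-z)=\lambda_S(z)$.
Hence there are exactly $2\lambda_S(z)$ pairs $(v,v+z)$ with one entry in $S$ and the other outside.
We call these pairs \emph{split}.
The triangle inequality for set differences gives the observation of Erd\H{o}s and Heilbronn \cite{EH} that
\begin{equation}\label{eq:subadd}
\lambda_S(z+z')\le\lambda_S(z)+\lambda_S(z').
\end{equation}

\begin{definition}
Let $d\in\Z_m\setminus\{0\}$, $g=\gcd(d,m)$ and $o=m/g$.
The \emph{$d$-layout} places the residue $c+id$, where $0\le c<g$ and $0\le i<o$, at position $co+i$.
\end{definition}

After inverting $d/g$ modulo $o$, we can convert between residues and positions in constant time.
A progression with difference $d$ and length at most $o$ occupies at most two intervals of positions.
The $1$-layout is the usual order of residues.

\section{Tilings}

\subsection{Overview}

In this section we cover $\Z_m$ with two-dimensional progressions, and use the cover to rearrange bit vectors quickly.
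The size parameter $s$ is either $w^6$ or $w^{20}$.

\begin{definition}
A pair $(d_1,d_2)$ of residues is \emph{independent} if $ad_1+bd_2\ne0$ for all integer pairs $(a,b)\ne(0,0)$ with $|a|,|b|\le10s$.
\end{definition}

\begin{lemma}\label{lem:indep}
If $\ord(d_1)>10s$, then $(d_1,d_2)$ is independent for all but $\bigO(s^3)$ residues $d_2$.
\end{lemma}
\begin{proof}
The assumption excludes relations with $b=0$.
By changing signs, we may assume $1\le b\le10s$.
Each of the $\bigO(s^2)$ equations $bd_2=-ad_1$ has at most $10s$ solutions.
\end{proof}

\subsection{Structure}

Fix an independent pair $(d_1,d_2)$.
The \emph{square} with centre $c$ is
\[
Q(c)=\{c+ad_1+bd_2:|a|,|b|<s\}.
\]
Its $(2s-1)^2$ elements are distinct, and we refer to them by their coordinates $(a,b)$.
A \emph{row} has fixed $b$, a \emph{column} has fixed $a$, and a \emph{rectangle} is given by an interval of values for each coordinate.
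Translates and reflections of squares are squares, since $Q(c)+z=Q(c+z)$ and $z-Q(c)=Q(z-c)$.

\begin{lemma}\label{lem:cover}
In time $\bigO(m/w)$ we can construct a family of squares, called \emph{tiles}, with the following properties.
\begin{enumerate}
\item[(a)] There are at most $m/s^2$ tiles, and they cover $\Z_m$.
\item[(b)] Every square meets $\bigO(1)$ tiles. In particular, every residue lies in $\bigO(1)$ tiles.
\item[(c)] Given a square, we can list the tiles that meet it in time $\bigO(w)$. Each intersection is a rectangle, and we obtain it in the coordinates of both squares.
\end{enumerate}
\end{lemma}
\begin{proof}
While some residue $c$ is uncovered, we add the tile $Q(c)$.
Call $\{c+ad_1+bd_2:0\le a,b<s\}$ the \emph{core} of this tile.
If two cores met, the later centre would lie in the earlier tile.
So the cores are disjoint, which proves (a).

If a tile meets $Q(z)$, then its core lies in $\{z+ad_1+bd_2:|a|,|b|<3s\}$.
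This set has at most $36s^2$ elements, which proves (b).

To implement the construction, we keep the uncovered residues as disjoint intervals of the $d_1$-layout in a balanced search tree.
Adding a tile deletes its rows, which form $\bigO(s)$ intervals.
A deletion increases the number of stored intervals by at most one, so $\bigO(m/s)$ pieces are removed in total.
We store each removed piece in a second search tree, with its tile and its coordinates in that tile.

For every centre $c_0$ we also list all centres $c_0+ad_1+bd_2$ with $|a|,|b|<3s$, together with $(a,b)$.
There are $\bigO(1)$ of them, again because cores are disjoint.
We find them by $\bigO(s)$ range queries among the centres, sorted in the $d_1$-layout.
The total time is $\bigO((m/s)\log m)=\bigO(m/w)$.

Given a square $Q(z)$, the second tree yields a tile $Q(c_0)$ containing $z$, and the coordinates of $z$ in it.
If a tile $Q(c)$ meets $Q(z)$, then $c$ is on the list of $c_0$.
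For each $c$ on the list we can write $c-z=ad_1+bd_2$ with $|a|,|b|<4s$.
By independence this representation is unique.
Thus $Q(c)$ and $Q(z)$ intersect exactly as two squares in $\Z^2$ with offset $(a,b)$, which proves (c).
\end{proof}

\subsection{Changing the layout}

\begin{lemma}\label{lem:layout}
If $\ord(d)>10s$, then a bit vector indexed by $\Z_m$ can be converted from the $1$-layout to the $d$-layout, or back, in time $\bigO(m\log w/w)$.
\end{lemma}
\begin{proof}
We first convert from the $d_1$-layout to the $d_2$-layout for an independent pair $(d_1,d_2)$.
Construct the tiles of this pair.
For each tile, copy its rows out of the $d_1$-layout, transpose the resulting bit matrix, and copy its columns into the $d_2$-layout.
Copying a row or a column takes time $\bigO(s/w)$.
A $w\times w$ bit matrix can be transposed with $\bigO(w\log w)$ word operations by recursively exchanging quadrants \cite{Eklundh}.
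Working in blocks of this size, we spend $\bigO(s^2\log w/w)$ time per tile and $\bigO(m\log w/w)$ in total.

By Lemma~\ref{lem:indep}, one of the first $\bigO(s^3)$ residues $d'$ is independent of both $1$ and $d$.
We find it by exhaustive search in time $s^{\bigO(1)}$, and pass through the $d'$-layout.
\end{proof}

\section{Tiled sets}

\subsection{Overview}

Fix an independent pair $(d_1,d_2)$ and its tiles.
A \emph{tiled set} maintains a set $S\subseteq\Z_m$ under the following operations.
\begin{itemize}
\item $\Init(S_0,\sigma)$: start from a set $S_0$, given as a bit vector, that satisfies $S_0=\sigma-S_0$.
\item $\Add(x)$: replace $S$ with $S\cup(S+x)$.
\item $\Export()$: return the bit vector of $S$.
\end{itemize}
The symmetry condition holds for any set of subset sums, with $\sigma$ the sum of all the elements.

Consider calls $\Add(x_1),\dots,\Add(x_r)$, which we call \emph{steps}, and let $S_i$ be the set after step $i$.
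A tile $T$ \emph{changes} in step $i$ if $S_i\cap T\ne S_{i-1}\cap T$.
Let $\Phi$ be the number of pairs $(T,i)$ such that $T$ changes in step $i$, and let
\[
\Lambda(z)=\sum_{i=0}^{r}\lambda_{S_i}(z).
\]

\begin{proposition}\label{prop:ds}
The operation $\Init$, followed by $r$ steps and $\Export$, takes deterministic time
\[
\bigO\left(\frac{m+\Lambda(d_1)+\min\{\Lambda(d_2),\,rm/s\}}{h}+wr+w^2\Phi\right).
\]
\end{proposition}

\subsection{Invariant}

Reading a rectangle $B$ row by row, and writing $1$ for the members of $S$ and $0$ for the other residues, gives a binary string.
Let $\rho(B)$ be its number of maximal runs.
The \emph{code} of $B$ lists, for each run, its bit and the coordinates of its first cell.
An entry has $\bigO(\log w)$ bits, and we pack consecutive entries into words.

\begin{invariant}\label{inv}
Between steps, every tile stores its code for the current set $S$, and we store a residue $\sigma$ with $S=\sigma-S$.
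\end{invariant}

The symmetry is easy to maintain: if $S=\sigma-S$, then $S'=S\cup(S+x)$ satisfies $S'=(\sigma+x)-S'$.

Codes are manipulated by \emph{one-pass procedures}.
Such a procedure has $\bigO(1)$ registers, reads $\bigO(1)$ lists from left to right, and writes one list.
Registers and list entries have $\bigO(\log w)$ bits.
In one \emph{move}, the procedure looks at its registers and the current input entries.
It then updates the registers, advances each input by at most one entry, and writes at most one entry.

\begin{lemma}\label{lem:stream}
For any fixed finite collection of one-pass procedures there is $h=\Theta(w/\log w)$ such that, after $\bigO(\sqrt m)$ preprocessing time, an execution with $k$ moves on packed lists takes time $\bigO(1+k/h)$.
\end{lemma}
\begin{proof}
The next $h$ moves depend only on the registers and the next $h$ entries of each input, padded with end markers if necessary.
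Choose $h$ so that this information has at most $\frac13\log m$ bits.
For each possible value, we tabulate the resulting registers, the number of entries consumed from each input, and the packed output.
One lookup and $\bigO(1)$ shifts then perform $h$ moves.
\end{proof}

\subsection{Operations}

\paragraph*{Init and Export.}
We convert $S_0$ to the $d_1$-layout by Lemma~\ref{lem:layout}, and copy out the rows of every tile.
A one-pass procedure turns them into the code of the tile in $\bigO(s^2)$ moves.
The operation $\Export$ reverses this process.
Both take time $\bigO(m/h)$.
During initialization we also factor $m$ by trial division.

\paragraph*{Test.}
The auxiliary operation $\Test(T,x)$ computes the code of a tile $T$ for the set $S\cup(S+x)$, and reports whether it differs from the stored code.

\begin{lemma}\label{lem:test}
$\Test(T,x)$ takes time
\[
\bigO\Bigl(w+\frac1h\Bigl(\rho(T)+\rho(T-x)+\sum_{T'}\rho(T')\Bigr)\Bigr),
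\]
where $T'$ ranges over the tiles that meet $T-x$.
\end{lemma}
\begin{proof}
We use three one-pass procedures.
Each makes a number of moves linear in the length of its inputs and output.
\begin{itemize}
\item \emph{Cropping} computes the code of a subrectangle.
For each input run, we calculate the first cell of the subrectangle that lies in the run, if there is one.
We output this cell unless its bit equals the last bit that we output.
\item \emph{Joining} computes the code of the union of two rectangles that are adjacent along a full side.
If one lies above the other, we concatenate the lists, fusing the two middle runs if their bits agree.
If they lie side by side, we sweep the rows.
A row in which $j\ge1$ input runs begin takes $\bigO(j)$ moves.
Over a stretch of rows in which no run begins, both inputs are constant.
If their bits agree, the whole stretch takes $\bigO(1)$ moves.
Otherwise each row takes $\bigO(1)$ moves and contributes to the output.
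\item \emph{Merging} computes the bitwise OR of two codes of the same shape by the usual sweep.
It also notes whether the result differs from the first code.
\end{itemize}

The code of $T$ for $S+x$ is the code of $T-x$ for $S$.
By Lemma~\ref{lem:cover}, the square $T-x$ is covered by $\bigO(1)$ rectangles, each contained in a tile.
Extending their sides cuts $T-x$ into a grid of $\bigO(1)$ rectangles, each still contained in a tile.
We crop these from the stored codes, join them into horizontal strips, and join the strips.

Every intermediate result is the code of a subrectangle of $T-x$.
Its string is a subsequence of the string of $T-x$, so it has at most $\rho(T-x)$ runs.
Finally, we merge with the code of $T$.
Lemma~\ref{lem:stream} gives the time bound.
\end{proof}

\paragraph*{Add.}
It remains to decide which tiles to test.
For a prime $p\mid m$, the \emph{$p$-type} of a residue $x$ is the pair $(p,e)$, where $e$ is the exponent of $p$ in $\gcd(x,m)$.
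There are at most $2\log m$ types over all primes, and the types of a given $x$ can be computed in time $\bigO(w)$.

We keep a chronological log of the tile changes.
For every type, we remember the last step whose element had that type, and the place in the log where that step begins.
Algorithm~\ref{alg:add} uses these earlier elements to direct a search.

\begin{algorithm}[ht]
\caption{The operation $\Add(x)$ in step $i$}\label{alg:add}
\begin{algorithmic}[1]
\State $D\gets\emptyset$
\If{$x$ has a type that none of $x_1,\dots,x_{i-1}$ has}
  \State enqueue all tiles
\Else
  \For{each prime $p\mid m$}
    \State let $j<i$ be the last step such that $x_j$ and $x$ have the same $p$-type
    \State $D\gets D\cup\{x_j\}$
    \For{each log entry from steps $j,\dots,i-1$, with tile $T$}
      \State enqueue all tiles that meet $T+x_j$ or $\sigma+x-T$\label{line:seed}
    \EndFor
  \EndFor
\EndIf
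\While{the queue is not empty}
  \State remove a tile $T$ from the queue
  \If{$T$ has not been tested in step $i$}
    \State run $\Test(T,x)$
    \If{$T$ changes}
      \State for each $y\in D$, enqueue all tiles that meet $T+y$\label{line:walk}
    \EndIf
  \EndIf
\EndWhile
\State install the new codes, log the changes, and update the records of types
\State $\sigma\gets\sigma+x$
\end{algorithmic}
\end{algorithm}

\begin{lemma}
Algorithm~\ref{alg:add} tests every tile that changes. Hence it maintains Invariant~\ref{inv}.
\end{lemma}
\begin{proof}
We may assume that the \textbf{else} branch is taken.
Let $S=S_{i-1}$, and let $C=(S+x)\setminus S$ be the set of new sums.

First, $x$ lies in the subgroup generated by $D$.
Indeed, this subgroup is generated by the greatest common divisor of $m$ and the members of $D$.
By the choice of $D$, the exponent of each prime in this divisor is at most its exponent in $\gcd(x,m)$.

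Next, let $y=x_j\in D$ and $W=S\setminus S_{j-1}$.
The set $W$ is covered by the tiles logged in steps $j,\dots,i-1$.
Since $S_{j-1}+y\subseteq S$,
\begin{equation}\label{eq:recent}
a\in S\ \text{ and }\ a+y\notin S\quad\Longrightarrow\quad a\in W.
\end{equation}
Suppose that $v\in C$ and $v-y\notin C$. There are two cases.
\begin{itemize}
\item If $v-y\in S$, then \eqref{eq:recent} applies to $a=v-y$, so $v\in W+y$.
\item Otherwise $v-x-y\notin S$, while $v-x\in S$.
By the symmetry of $S$, \eqref{eq:recent} applies to $a=\sigma-(v-x)$, so $v\in\sigma+x-W$.
\end{itemize}
In both cases, line~\ref{line:seed} enqueues every tile that contains $v$.

Let $M$ be the set of elements of $C$ that lie in at least one untested tile.
Take $v\in M$ and $y\in D$.
By the above, $v-y\in C$.
If $v-y$ were not in $M$, a tile containing it would be tested and would change.
Line~\ref{line:walk} would then enqueue every tile containing $v$, which is impossible.
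So $M$ is closed under subtracting each member of $D$, and therefore under subtracting $x$.
But $v\in C$ implies $v-x\in S$, so $v-x\notin M$.
Hence $M$ is empty.
\end{proof}

\subsection{Running time}

We first relate the length of the codes to $\lambda_S$.

\begin{lemma}\label{lem:runs}
For every $x\in\Z_m$, summing over all tiles $T$,
\[
\sum_T\bigl(\rho(T-x)-1\bigr)=\bigO\bigl(\lambda_S(d_1)+\min\{\lambda_S(d_2),\,m/s\}\bigr).
\]
\end{lemma}
\begin{proof}
The left side counts the places where consecutive bits of a string differ.
Such a place inside a row is a split pair $(v,v+d_1)$.
Every residue lies in $\bigO(1)$ of the squares $T-x$, so there are $\bigO(\lambda_S(d_1))$ of these places.

Now suppose that the last bit of a row differs from the first bit of the next row.
Then either the former row contains a split pair $(v,v+d_1)$, or the first cells of the two rows form a split pair $(v,v+d_2)$.
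So there are $\bigO(\lambda_S(d_1)+\lambda_S(d_2))$ of these places.
Their number is also at most the total number of rows, which is $\bigO(m/s)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ds}]
The operations $\Init$ and $\Export$ take time $\bigO(m/h)$, and handling the types takes time $\bigO(wr)$.

All tiles are enqueued in at most $2\log m$ steps, because each such step introduces a new type.
A log entry is read at most once per type, namely in the first later step whose element has that type.
A change causes $\bigO(w)$ further insertions in line~\ref{line:walk}.
Altogether there are $\bigO(w\Phi+wm/s^2)$ queue insertions, tests, and queries to Lemma~\ref{lem:cover}(c).
Charging $\bigO(w)$ time to each gives $\bigO(w^2\Phi+m/w)$.
This charge covers the first term of Lemma~\ref{lem:test}, and also the first run of every code involved in a test.

It remains to pay for the other runs.
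Within one step, each tile is tested at most once.
A tile $T'$ is read in $\bigO(1)$ tests of other tiles, because $T'$ meets $T-x$ exactly when $T$ meets the square $T'+x$.
By Lemma~\ref{lem:runs}, applied with shifts $0$ and $x_i$, the remaining cost of step $i$ is
\[
\bigO\bigl((\lambda_{S_{i-1}}(d_1)+\min\{\lambda_{S_{i-1}}(d_2),m/s\})/h\bigr).
\]
Summing over the steps completes the proof.
\end{proof}

The next lemma shows that a small value of $\Lambda$ in both directions forces the new sums to arrive in clusters.

\begin{lemma}\label{lem:changes}
Let $L=\Lambda(d_1)+\Lambda(d_2)$. Then $\Phi=\bigO\bigl(m/s^2+\sqrt{mL/s}\bigr)$.
\end{lemma}
\begin{proof}
Let $N=(2s-1)^2$.
We count in two ways the number $P$ of tuples $(T,i,v,v')$ such that $T$ is a tile, $0\le i\le r$, $v\in T\cap S_i$ and $v'\in T\setminus S_i$.

Suppose that $T$ changes $c_T$ times, and let $a_i=|T\cap S_i|$.
The sequence $a_0,\dots,a_r$ takes $c_T+1$ distinct values in $\{0,\dots,N\}$.
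The function $a\mapsto\min\{a,N-a\}$ takes each value at most twice.
Therefore
\[
\sum_i a_i(N-a_i)\ge\frac N2\sum_i\min\{a_i,N-a_i\}
\ge\frac N2\sum_{j=0}^{c_T}\Bigl\lfloor\frac j2\Bigr\rfloor
\ge\frac N8\,(c_T^2-1).
\]
Summing over the tiles gives $P\ge\frac N8\sum_T(c_T^2-1)$.

On the other hand, $z=v'-v$ has the form $ad_1+bd_2$ with $|a|,|b|<2s$, so it takes $\bigO(s^2)$ values.
For fixed $z$ and $i$, there are at most $\lambda_{S_i}(z)$ choices of $(v,v')$, and each lies in $\bigO(1)$ tiles.
By \eqref{eq:subadd}, $\Lambda(z)\le2sL$.
Thus $P=\bigO(s^3L)$.

It follows that $\sum_Tc_T^2\le m/s^2+\bigO(sL)$.
By the Cauchy--Schwarz inequality,
\[
\Phi^2=\Bigl(\sum_Tc_T\Bigr)^2\le\frac m{s^2}\Bigl(\frac m{s^2}+\bigO(sL)\Bigr).\qedhere
\]
\end{proof}

\section{Ordering the elements}

We now choose an order and directions for which $\Lambda$ is small.
The directions are built from a few \emph{reserved} elements, which are never passed to the tiled set.

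\begin{lemma}\label{lem:random}
Fix $S_0\subseteq\Z_m$ and $r<u$, and let $x_1,\dots,x_u$ be a uniformly random ordering of a multiset.
Define $\Lambda$ with respect to the steps $x_1,\dots,x_r$.
Then $\E[\Lambda(x_j)]\le m$ for every $j>r$.
\end{lemma}
\begin{proof}
Let $S_i=S_0+\Sigma(\{x_1,\dots,x_i\})$ for all $i\le u$.
Fix $i\le r$.
Given $x_1,\dots,x_i$, the elements $x_j$ and $x_{i+1}$ have the same distribution.
Hence
\[
\E[\lambda_{S_i}(x_j)]=\E[\lambda_{S_i}(x_{i+1})]=\E\bigl[|S_{i+1}|-|S_i|\bigr].
\]
The sum over $i=0,\dots,r$ telescopes to at most $m$.
\end{proof}

We also need the directions to be independent.
With many distinct elements this happens by chance.
With few elements, we can afford an arbitrary $d_2$, but we still need a $d_1$ of large order.

\begin{lemma}\label{lem:directions}
Let $Y$ be a multiset of $\bigO(m^{0.9}\log m)$ residues, with all multiplicities at most $2$.
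In expected time $\bigO(m/w)$ we can split $Y$ into a multiset $Y_0$, a sequence $x_1,\dots,x_r$, and $\bigO(1)$ reserved elements, compute the bit vector of $S_0=\Sigma(Y_0)$, and choose $s$ and an independent pair $(d_1,d_2)$, so that:
\begin{enumerate}
\item[(a)] if $|Y|\ge w^{19}$, then $s=w^6$ and $\E[\Lambda(d_1)+\Lambda(d_2)]=\bigO(m)$;
\item[(b)] if $|Y|<w^{19}$, then $s=w^{20}$ and $\E[\Lambda(d_1)]=\bigO(m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $Y_0=\emptyset$ and $u=|Y|$.
Shuffle $Y$, set $r=u-2$, and take $d_1=x_u$ and $d_2=x_{u-1}$.
At most $2(10s)^2$ elements of $Y$ have order at most $10s$.
So by Lemma~\ref{lem:indep}, the pair fails to be independent with probability $\bigO(s^3/u)=\bigO(1/w)$, which is at most $1/2$.
We reshuffle until the pair is independent.
Conditioning on an event of probability at least $1/2$ at most doubles the bounds of Lemma~\ref{lem:random}.

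(b) Let $R=10s$.
Call a residue $x$ \emph{close} to a subgroup $K$ if $|K+\langle x\rangle|\le\sqrt w\,|K|$.

\emph{Removing close elements.}
While there is a subgroup $K$ with $|K|\le R^2$ such that more than half of the remaining elements are close to $K$, we move those elements to $Y_0$.
There are $\bigO(\log w)$ rounds.
Each takes time $w^{\bigO(1)}$, because subgroups correspond to divisors of $m$ and $|K+\langle x\rangle|=\operatorname{lcm}(|K|,\ord(x))$.

The order of an element that is close to $K$ divides $|K|\cdot\lfloor\sqrt w\rfloor!$.
Hence $Y_0$ generates a subgroup of order at most $R^{\bigO(\log w)}\cdot\lfloor\sqrt w\rfloor!=m^{o(1)}$.
Bellman's algorithm on explicit lists therefore computes $\Sigma(Y_0)$ in time $m^{o(1)}$.

\emph{Generating a large subgroup.}
Let $u$ be the number of remaining elements, and let $k=324$.
If $u\le k$, we reserve them all and take $r=0$ and $d_1=1$, so that $\Lambda(d_1)\le m$.
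Otherwise we shuffle them and set $r=u-k$.
Reveal the elements from the end, and let $K_j$ be the subgroup generated by the last $j$ of them.

As long as $|K_j|\le R^2$, at least $u/2$ elements are not close to $K_j$.
None of these has been revealed, since the revealed elements belong to $K_j$.
So with conditional probability at least $1/2$, we have $|K_{j+1}|>\sqrt w\,|K_j|$.
Since $w^{81/2}>100w^{40}=R^2$, at most $81$ such events are needed to exceed $R^2$.
The expected number of elements revealed until then is at most $162$.
By Markov's inequality, $|K_k|>R^2$ with probability at least $1/2$.
We reshuffle until this holds.

\emph{Finding an element of large order.}
Let $z$ be the sum of a uniformly random subset of the $k$ reserved elements.
Let $q$ be a maximal prime power dividing $|K_k|$.
Then $q$ divides the order of some reserved element $x$.
Pair up the subsets that differ only in $x$.
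The two sums in a pair differ by $x$, so at least one of them has order divisible by $q$.
Thus $q$ divides $\ord(z)$ with probability at least $1/2$.
Summing over $q$ gives
\[
\E[\log\ord(z)]\ge\tfrac12\log|K_k|>\log R.
\]
So one of the $2^k=\bigO(1)$ subset sums has order greater than $R$, and we take it as $d_1$.
By \eqref{eq:subadd}, $\Lambda(d_1)\le\sum_{j>r}\Lambda(x_j)$.
By Lemma~\ref{lem:random} and the conditioning, the expectation of this sum is at most $2km$.

In both cases $\ord(d_1)>10s$, so by Lemma~\ref{lem:indep} we find a suitable $d_2$ in time $s^{\bigO(1)}$.
\end{proof}

\section{Modular Subset Sum}

We first bring the input to the form required by Lemma~\ref{lem:directions}.
We use the following result.

\begin{theorem}[DeVos, Goddyn, Mohar and \v{S}\'amal \cite{DGMS}]\label{thm:units}
If $A$ is a set of units of $\Z_o$ with $|A|\ge8\sqrt o$, then $\Sigma(A)=\Z_o$.
\end{theorem}

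\begin{lemma}\label{lem:reduce}
In time $\bigO(n+m^{0.9}\log^2m)$ we can compute a multiset $Y$ with $\Sigma(Y)=\Sigma(X)$ that has $\bigO(m^{0.9}\log m)$ elements and all multiplicities at most $2$.
The elements of $Y$ are the sums of disjoint sub-multisets of $X$.
\end{lemma}
\begin{proof}
Suppose first that $n>m^{0.9}$.
Compute the orders of $\lceil m^{0.9}\rceil$ distinct input residues.
Since $m$ has $m^{o(1)}$ divisors, at least $m^{0.8}$ of these residues have the same order $o$.
They all generate the subgroup $H$ of order $o\ge m^{0.8}$, which consists of the multiples of $g=m/o\le m^{0.2}$.
Let $A$ consist of $\lceil8\sqrt m\rceil$ of them.
By Theorem~\ref{thm:units}, $\Sigma(A)=H$.

In one scan of the input, form a sub-multiset $X'$ as follows.
Keep $A$, and from each nonzero class modulo $g$ keep $g$ elements counted with multiplicity, or all of them if there are fewer.
Then $\Sigma(X')$ and $\Sigma(X)$ have the same image modulo $g$.
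Moreover, $\Sigma(X')$ is a union of cosets of $H$, so $\Sigma(X')=\Sigma(X)$.
As $|X'|=\bigO(\sqrt m)$, we may from now on assume $n\le m^{0.9}$.

The rest is the standard reduction of multiplicities (see, e.g., \cite{KX}).
Cap each multiplicity at $m$.
Replace $\mu$ copies of $x$ with the elements $x,2x,\dots,2^{j-1}x$ and $(\mu-2^j+1)x$, where $j=\lfloor\log(\mu+1)\rfloor$.
This leaves $\bigO(m^{0.9}\log m)$ elements with the same subset sums.
Then, while some residue $x$ occurs at least three times, replace two of its copies with one copy of $2x$.
This preserves the subset sums, because both $\{x,x,x\}$ and $\{x,2x\}$ yield $\{0,x,2x,3x\}$.
Each replacement reduces the number of elements by one, and takes time $\bigO(\log m)$ with a balanced search tree.
\end{proof}

Algorithm~\ref{alg:main} puts the pieces together.

\begin{algorithm}[ht]
\caption{\textsc{ModularSubsetSum}$(X,m)$}\label{alg:main}
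\begin{algorithmic}[1]
\State compute $Y$ by Lemma~\ref{lem:reduce}
\State compute $Y_0$, $S_0$, $x_1,\dots,x_r$, $s$, $d_1$, $d_2$ and the reserved elements by Lemma~\ref{lem:directions}
\State construct the tiles and call $\Init(S_0,\sigma)$, where $\sigma$ is the sum of $Y_0$
\For{$i\gets1,\dots,r$}
  \State $\Add(x_i)$
\EndFor
\State $S\gets\Export()$
\For{each reserved element $x$}
  \State $S\gets S\cup(S+x)$ \Comment{a cyclic shift and an OR of bit vectors}
\EndFor
\State \Return $S$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every element of $Y$ takes part in exactly one exact Bellman iteration.
So the algorithm returns $\Sigma(Y)=\Sigma(X)$, whatever the random choices are.

\emph{Time.}
The first two lines take expected time $\bigO(n+m/w)$, and the reserved elements take time $\bigO(m/w)$.
For the tiled set we apply Proposition~\ref{prop:ds}.
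Note that $wr=\bigO(m^{0.9}\log^2m)=\bigO(m/w)$.

In case (a) of Lemma~\ref{lem:directions}, we have $\E[\Lambda(d_1)+\Lambda(d_2)]=\bigO(m)$ and $s=w^6$.
Lemma~\ref{lem:changes} and the concavity of the square root give
\[
\E[\Phi]=\bigO(m/\sqrt s)=\bigO(m/w^3).
\]
In case (b), we have $\E[\Lambda(d_1)]=\bigO(m)$, $r<w^{19}$ and $s=w^{20}$.
Hence $rm/s\le m/w$, and trivially $\Phi\le rm/s^2\le m/w^3$.
In both cases the bound of Proposition~\ref{prop:ds} has expectation $\bigO(m/h)$.
The total expected time is therefore $\bigO(n+m/h)$.

\emph{Space.}
The first line needs $\bigO(m^{0.9}\log m)$ words besides the input.
We abort and restart the rest of the algorithm whenever it runs for more than twice the above bound on its expected time.
The expected number of attempts is at most two.
An attempt allocates memory consecutively as it writes, so it uses $\bigO(m/h)$ words even if nothing is ever freed.

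\emph{Finding a subset.}
For every tile, we keep all its past codes together with their step numbers.
We can then decide whether $v\in S_i$ in time $w^{\bigO(1)}$: locate a tile containing $v$, find the right version by binary search, and scan its code.
We also keep the intermediate sets for $Y_0$ and for the reserved elements.

Starting from $v=t$, go through the iterations backwards.
If $v$ was not attainable before the iteration that added $x$, select $x$ and replace $v$ with $v-x$.
This ends at $v=0$ after time $|Y|\cdot w^{\bigO(1)}=\bigO(m/w)$.
Finally, undoing the replacements of Lemma~\ref{lem:reduce} expresses the selected elements as a sub-multiset of $X$ with sum $t$.
\end{proof}

\end{document}
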